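# The Noonan–Zeilberger conjecture for monotone patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all $k$ and $r$, the number of permutations of length $n$ with exactly $r$ increasing subsequences of length $k$ is P-recursive in $n$. The same holds for the pattern $12\cdots(k-2)k(k-1)$. We also prove Fulmek's conjectured form of the generating function for $r$ occurrences of $321$, and the asymptotics conjectured by Conway and Guttmann for $1234$ and $1243$.

## 1. Introduction

Let $S_n(\tau,r)$ be the set of permutations of length $n$ with exactly $r$ occurrences of the pattern $\tau$, and let $s_n(\tau,r)=|S_n(\tau,r)|$. For $k\ge3$ put
$$\iota_k=12\cdots k,\qquad \eta_k=12\cdots(k-2)\,k\,(k-1).$$

Mansour and Vainshtein [MV1] counted permutations that avoid $132$ and contain a second pattern, such as $\iota_k$, zero times or once. Behind this work lies the problem of counting occurrences without the $132$ restriction. Noonan and Zeilberger [NoZ] conjectured in 1996 that $s_n(\tau,r)$ is always *P-recursive*, meaning that it satisfies a linear recurrence with coefficients polynomial in $n$. The version for sets of patterns is false [GP]. The version for a single pattern is open, though doubted for $1324$.

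### Previous results

* **Avoidance.** Gessel [Ge] proved that $s_n(\iota_k,0)$ is P-recursive, and West [We] proved that $s_n(\eta_k,0)=s_n(\iota_k,0)$. Regev [R] proved that
$$s_n(\iota_k,0)\sim c_k\,(k-1)^{2n}\,n^{-(k^2-2k)/2},\qquad c_k>0. \tag{1}$$
* **The pattern 132.** Bóna [Bo] proved that the generating function is algebraic for every $r$; see also [MV2]. To my knowledge, up to symmetry this was the only pattern of length at least 3 for which the conjecture had a published proof for all $r$.
* **The pattern 123.** Formulas were proved for $r=1$ by Noonan [No], for $r=2$ by Fulmek [F], and for $r=3,4$ by Callan [C]. Fulmek conjectured the general form [F, Conjecture 6]. He mentions a privately announced proof by Mansour, but I know of no published proof.
* **General $k$ and $r$.** Polynomial-time counting algorithms are known for $\iota_k$ [NaZ] and $\eta_k$ [Na]. Extending work of Bóna and Burstein [BB], Waite [Wa1] proved $s_n(\tau,r)=\Theta(s_n(\tau,0))$ when $\tau$ begins with the entries $1,2,3$.
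* **Length 4.** Conway and Guttmann [CG] conjectured that $s_n(\tau,r)/s_n(\tau,0)$ tends to a positive constant for $\tau=1234$ and $\tau=1243$. For $1243$ even the order of magnitude was open. Waite [Wa2, §6] identifies it as the one case of length 4 that his methods do not reach.

### New results

**Theorem A.** Let $k\ge3$, $r\ge0$ and $\tau\in\{\iota_k,\eta_k\}$. Then $\sum_n s_n(\tau,r)x^n$ is the diagonal of a rational power series. In particular, $s_n(\tau,r)$ is P-recursive.

**Theorem B** (Fulmek's conjecture). For every $r\ge0$ there are $P_r,Q_r\in\mathbb Z[x]$ such that
$$\sum_{n\ge0}s_n(321,r)x^n=\frac{P_r(x)+Q_r(x)\sqrt{1-4x}}{2x^{2r+1}}.$$

**Theorem C.** Let $\tau=\iota_k$ with $k\ge3$, or $\tau=\eta_k$ with $k\ge4$. For every $r\ge0$ there is a constant $c_{\tau,r}>0$ such that
$$s_n(\tau,r)\sim c_{\tau,r}\,(k-1)^{2n}\,n^{-(k^2-2k)/2}.$$

The case $k=4$ of Theorem C is the Conway–Guttmann conjecture for $1234$ and $1243$.

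The idea behind Theorem A is that at most $kr$ entries take part in occurrences. We mark these entries and run patience sorting. Apart from boundedly many steps, the process splits into independent particle systems, each with a determinantal transition formula.

## 2. Levels, tops and partners

Fix $\tau\in\{\iota_k,\eta_k\}$ and put $a=k-2$. We identify the entries of a permutation with their values. The *level* of an entry is the length of the longest increasing subsequence ending at it. Entries of the same level form a decreasing sequence.

Read the permutation from left to right. For $1\le j\le a$, the *top* $y_j$ is the smallest entry read so far that ends an increasing subsequence of length $j$. We set $y_j=\infty$ if there is none, and $y_0=0$.

The finite tops satisfy $y_1<y_2<\cdots$, and no top ever increases. A finite $y_j$ is the most recently read entry of level $j$. The next entry $v$ is of one of two kinds.

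* If $y_{j-1}<v<y_j$ for some $j\le a$, then $v$ has level $j$ and replaces $y_j$. We call $v$ *low*.
* If $v>y_a$, then $v$ has level greater than $a$ and no top changes. We call $v$ *high*.

The *partners* of a high entry $v$ are the values $v'$, unread at the moment when $v$ is read, that satisfy
$$v'>v\quad\text{if }\tau=\iota_k,\qquad\qquad y_a<v'<v\quad\text{if }\tau=\eta_k.$$
The definition of $y_a$ gives the following at once.

**Observation 1.** Two entries $v,v'$ are, in this order, the last two entries of an occurrence of $\tau$ if and only if $v$ is high and $v'$ is a partner of $v$.

## 3. Transition formulas

### Binomial sums

Let $\binom nm=[t^m](1+t)^n$ for $n,m\in\mathbb Z$. Following [BLS], *binomial sums* are the functions $\mathbb Z^p\to\mathbb Q$ built from Kronecker deltas, geometric sequences and binomial coefficients. The allowed operations are linear combinations, products, integer affine substitutions, and summation of a variable from $0$ to a variable upper limit. We use the same name for restrictions of such functions.

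We use the following theorem of Bostan, Lairez and Salvy [BLS, Theorem 3.5].

> If $u(n)$ is a binomial sum, then $\sum_{n\ge0}u(n)x^n$ is the diagonal of a rational power series.

The coefficients of such a diagonal are P-recursive [L].

Note that $\binom nn$ is the indicator of $n\ge0$. We may therefore impose integer linear equations and inequalities inside a binomial sum. Multinomial coefficients with a fixed number of parts are binomial sums. So is
$$b_p(u)=[t^u](1-t)^{-p}=(-1)^u\binom{-p}{u}\qquad(p,u\in\mathbb Z).$$

### Particles

Fix $d\ge1$. Consider $d$ particles at integer sites $0<y_1<\dots<y_d$, and put $y_0=0$. A *jump* chooses $i$ and a site $v$ with $y_{i-1}<v\le y_i$, and replaces $y_i$ by $v$. Let $T_\ell(y,z)$ be the number of sequences of $\ell$ jumps from $y$ to $z$.

The next formula is of the type found by Schütz [S] for the exclusion process.

**Lemma 2.**
$$T_\ell(y,z)=\sum_{\ell_1+\dots+\ell_d=\ell}\binom{\ell}{\ell_1,\dots,\ell_d}\det\Big(b_{\ell_j+j-i}(y_i-z_j)\Big)_{i,j=1}^d .$$

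*Proof.* First let $\ell=0$, and consider a nonzero term $\prod_i b_{\sigma(i)-i}(y_i-z_{\sigma(i)})$ of the determinant. Then $y_i\ge z_{\sigma(i)}$ for all $i$.

Suppose $\sigma$ is not the identity, and let $i$ be the largest index it moves. Then $\sigma(i)<i$ and $i'=\sigma^{-1}(i)<i$. Since $(1-t)^{i-\sigma(i)}$ has degree $i-\sigma(i)$,
$$y_i\le z_{\sigma(i)}+i-\sigma(i)\le z_i\le y_{i'},$$
a contradiction. So the determinant is $\prod_i b_0(y_i-z_i)=\delta_{y,z}$, as required.

Now write $D_{\boldsymbol\ell}(y)$ for the determinant with $\boldsymbol\ell=(\ell_1,\dots,\ell_d)$. Replace $y_i$ by $v$ and sum over $y_{i-1}<v\le y_i$. Since $b_p(u)=b_{p+1}(u)-b_{p+1}(u-1)$, the entries of row $i$ become
$$b_{\ell_j+j-i+1}(y_i-z_j)-b_{\ell_j+j-(i-1)}(y_{i-1}-z_j).$$
The subtracted row is row $i-1$ if $i>1$, and is zero if $i=1$. The net effect is thus to raise all subscripts in row $i$ by one.

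By the Leibniz expansion, raising the subscripts in one row and summing over rows gives the same result as doing so for columns. Summing over all first jumps therefore gives $\sum_jD_{\boldsymbol\ell+\mathbf e_j}(y)$. By Pascal's rule for multinomial coefficients, both sides of the lemma satisfy the same recurrence in $\ell$. ∎

### Gaps

In a permutation each value is used only once. To model this, let $g=(g_0,\dots,g_d)\in\mathbb N^{d+1}$ record the numbers of unused sites below, between and above the particles. Write $|g|=\sum_i g_i$. Define two kinds of moves.

* $M_i$, for $1\le i\le d$: choose $0\le u<g_{i-1}$ and replace $(g_{i-1},g_i)$ by $(u,\ g_i+g_{i-1}-1-u)$. This is a jump of particle $i$ to an unused site.
* $P$: if $g_d>0$, decrease $g_d$ by one.

Let $K_d(g,h)$ count the sequences of moves $M_1,\dots,M_d$ from $g$ to $h$. Let $K'_d(g,h)$ count the sequences in which $P$ is also allowed.

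**Lemma 3.** For every $d\ge0$, both $K_d$ and $K'_d$ are binomial sums in $(g,h)$.

*Proof.* We have $K'_d(g,h)=K_{d+1}((g,0),(h,0))$. Indeed, the extra coordinate never decreases, and the only move $M_{d+1}$ that leaves it unchanged acts as $P$. Also $K_0(g,h)=\delta_{g,h}$.

It remains to treat $K_d$ for $d\ge1$. It vanishes unless $\ell=|g|-|h|\ge0$. For $e\in\mathbb N^{d+1}$, put $y(e)_i=e_0+\dots+e_{i-1}+i$ and
$$W(e)=\sum_{0=z_0<z_1<\dots<z_{d+1}=|e|+d+1}T_\ell\big(y(e),(z_1,\dots,z_d)\big)\prod_{i=0}^d\binom{z_{i+1}-z_i-1}{h_i}.$$
This counts pairs consisting of:

* a sequence of $\ell$ jumps starting from $y(e)$, on the sites $1,\dots,|e|+d$;
* a set $U$ of sites, made up of $h_i$ sites from the $i$th gap of the final configuration for each $i$.

Say that a pair *covers* the targets of its jumps and the elements of $U$.

Take $e\le g$, and fix $g_i-e_i$ sites in the $i$th gap of $y(g)$ for each $i$. Deleting these sites shows that exactly $W(e)$ of the pairs counted by $W(g)$ cover none of them. By inclusion–exclusion,
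$$\sum_{0\le e\le g}\ W(e)\prod_{i=0}^d(-1)^{g_i-e_i}\binom{g_i}{e_i} \tag{2}$$
counts the pairs that cover all $|g|$ initially empty sites.

Since $\ell+|U|=|g|$, these are exactly the pairs in which the targets are distinct initially empty sites and $U$ consists of the remaining initially empty sites. They correspond bijectively to sequences of moves $M_i$ from $g$ to $h$. So (2) equals $K_d(g,h)$, and it is a binomial sum by Lemma 2. ∎

## 4. Proof of Theorem A

### Step 1: fixing the core

The *core* of a permutation is the set of entries that lie in some occurrence of $\tau$. If there are $r$ occurrences, the core has $m\le kr$ entries. Its pattern $\kappa$ has exactly $r$ occurrences of $\tau$, and every entry of $\kappa$ lies in one. There are finitely many such $\kappa$.

Fix one of them. Let $N_\kappa(n)$ count permutations of length $n$ with entries coloured red or white, such that the red entries form the pattern $\kappa$ and every occurrence of $\tau$ is entirely red. In such a colouring the red entries are exactly the core. Hence
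$$s_n(\tau,r)=\sum_\kappa N_\kappa(n).$$
It suffices to prove that $N_\kappa(n)$ is a binomial sum.

**Lemma 4.** Every occurrence of $\tau$ is entirely red if and only if both of the following rules hold.

* **(R1)** A white high entry has no partner, and a red high entry has only red partners.
* **(R2)** If $1\le j\le a$ and $v$ is a white entry of level at least $j$, then the red entries above and to the right of $v$ avoid the pattern formed by the last $k-j$ entries of $\tau$.

*Proof.* By Observation 1, (R1) says that the last two entries of every occurrence are red. A violation of (R2) produces an occurrence whose $j$th entry is the white entry $v$. So both rules are necessary.

Conversely, suppose (R1) holds and some occurrence has a white entry. Its last white entry is its $j$th entry for some $j\le a$, and this entry violates (R2). ∎

### Step 2: states

Read a coloured permutation from left to right. At any moment, the *dividers* are the finite tops and the unread red values. The *state* has two parts.

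* The *type* records the number of red entries already read. It also records, from bottom to top, whether each divider is a top or an unread red value.
* The *gap vector* records the number of unread white values in each interval cut out by the dividers.

There are finitely many types. Because $\kappa$ is fixed, the type determines the order in which the unread red values will be read.

A *step* reads either the next red entry or a specified white value in a specified gap. Initially there are no finite tops, and the gap vector is any $g\in\mathbb N^{m+1}$ with $|g|=n-m$. Choosing $g$ amounts to choosing the set of red values.

Thus $N_\kappa(n)$ counts the choices of an initial gap vector and a sequence of steps that reads everything and obeys (R1) and (R2).

Call a step *ordinary* if it preserves the type, and *special* otherwise. A special step reads a red entry, or creates a finite top, or moves a top down past a red value. Each top passes each red value at most once. So **there are at most $m+a+am$ special steps**, whatever the value of $n$.

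### Step 3: special steps

For types $\theta\ne\theta'$, let $E_{\theta,\theta'}(g,h)$ be the number of permitted steps from $(\theta,g)$ to $(\theta',h)$. We claim that it is a binomial sum.

For a red step, $\theta$ determines the new type. The new gap vector is a linear function of $g$, since the only possible change is that two gaps merge when a divider disappears. Rule (R1) requires certain coordinates of $g$, determined by $\theta$, to vanish.

A special white step reads a low entry. It is specified by a gap $i$ and the number $u$ of smaller unread values in that gap, where $0\le u<g_i$. The pair $(\theta,i)$ determines the level of the entry, whether (R2) holds, and the new type. The new gap vector is an affine function of $(g,u)$. Summing over $i$ and $u$ proves the claim.

### Step 4: ordinary steps

Fix a type $\theta$. The unread red values cut the value axis into *blocks*. Consider a block $B$ with $p$ finite tops below it and $q$ tops inside it. Let its gaps be $g_0,\dots,g_q$.

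When a white value in $B$ is read, the red entries above it and to its right are the unread red entries above $B$. Their pattern depends only on $\theta$ and $B$. Hence one of the following holds:

* (R2) imposes no restriction on $B$;
* (R2) says that a white entry read in $B$ has level at most $c$, for a constant $c<a$ determined by $\theta$ and $B$.

Put $d=q$ in the first case and $d=\max(0,\min(q,c-p))$ in the second. A low white step in $B$ is ordinary exactly when the top it replaces lies in $B$. So the permitted ordinary low steps in $B$ are precisely the moves $M_1,\dots,M_d$ on $(g_0,\dots,g_d)$.

High white steps are always ordinary, and they require $y_a<\infty$. By (R1), such a step must read

* the largest value in the uppermost gap, if $\tau=\iota_k$;
* the smallest value in the gap immediately above $y_a$, if $\tau=\eta_k$.

Conversely, reading that value satisfies (R1). In both cases the gap concerned is the last gap of its block. Rule (R2) permits the step exactly when it imposes no restriction on that block. Then $d=q$, and the step is the move $P$.

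It follows that the number $K_B$ of sequences of permitted ordinary steps within $B$, between given gap vectors, is $K_d$ or $K'_d$ times Kronecker deltas for the coordinates beyond $d$.

Steps in different blocks involve disjoint coordinates and can be interleaved freely. Let $\ell_B$ be the decrease in the sum of the gaps of $B$. The number of sequences of permitted ordinary steps from $(\theta,g)$ to $(\theta,h)$ is then
$$O_\theta(g,h)=\binom{\sum_B\ell_B}{(\ell_B)_B}\prod_BK_B.$$
By Lemma 3, this is a binomial sum.

### Step 5: assembling the count

Cutting a sequence of steps at its special steps gives
$$N_\kappa(n)=\sum_{\theta_0,\dots,\theta_s}\ \sum_{\substack{g^0,h^0,\dots,g^s,h^s\\ |g^0|=n-m,\ h^s=0}}\ \prod_{i=0}^sO_{\theta_i}(g^i,h^i)\prod_{i=1}^sE_{\theta_{i-1},\theta_i}(h^{i-1},g^i).$$
Here $s\le m+a+am$ and consecutive types differ. The type $\theta_0$ is the initial type, and in $\theta_s$ all red entries have been read.

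The outer sum is finite and independent of $n$. Each inner sum has a fixed number of variables, all between $0$ and $n$. Thus $N_\kappa(n)$ is a binomial sum, which proves Theorem A. ∎

## 5. Proof of Theorem B

We use the classical encoding of permutations by labelled Motzkin paths [FZ, Bi]. In this encoding, the occurrences of $321$ are determined by boundedly many steps of the path.

### The encoding

An index $i$ with $\pi(i)>i$ gives an *upper arc* $(i,\pi(i))$. An index with $\pi(i)<i$ gives a *lower arc* $(\pi(i),i)$. An arc $(i,j)$ opens at time $i$, closes at time $j$, and has length $j-i$. Its *label* is the number of arcs on the same side that open before it and close after it.

After each time, the numbers of open upper and open lower arcs are equal. Call this number the *height*. If the current height is $h$, the next step is one of the following.

| Step | Meaning | New height |
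|---|---|---|
| $F$ | a fixed point | $h$ |
| $U$ | open an upper and a lower arc | $h+1$ |
| $L_p^+$ | close an upper arc with label $p$, open an upper arc | $h$ |
| $L_p^-$ | close a lower arc with label $p$, open a lower arc | $h$ |
| $D_{p,p'}$ | close an upper and a lower arc, with labels $p,p'$ | $h-1$ |

Here $0\le p,p'<h$. Label $p$ means that the $(p+1)$st oldest open arc on that side is closed. So permutations of length $n$ correspond bijectively to sequences of $n$ steps from height $0$ to height $0$.

### Costs and windows

Suppose the entry at position $i$ has $A$ larger entries to its left and $B$ smaller entries to its right. Then $B-A=\pi(i)-i$, and the entry is the middle of exactly $AB$ occurrences of $321$. Call $AB$ its *cost*.

For an upper arc, $A$ is the label. For a lower arc, $B$ is the label. Hence an arc with label $p$ and length $\ell$ has cost $p(p+\ell)$. A fixed point at height $h$ has cost $h^2$.

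To an arc $(i,j)$ of positive cost assign the *window* $\{i,\dots,j\}$. To a fixed point $i$ of positive cost assign the window $\{i\}$.

*A window of cost $c$ has at most $c$ steps, and the heights just before and just after it are at most $c$.* This is clear for fixed points. For an arc we have $p\ge1$, so $\ell+1\le p+\ell\le c$. An arc on the same side that is open just before the window either is one of the $p$ enclosing arcs, or closes at one of the times $i,\dots,j-1$. So the height there is at most $p+\ell$. The bound after the window is symmetric.

### Clusters

Merge intersecting windows to obtain disjoint intervals, called *clusters*. Record a cluster by its initial height and its sequence of steps.

This record determines the windows in the cluster and their costs, regardless of the surrounding steps. Indeed, every arc closed there with a positive label was also opened there. Its opening time is determined by the record, because all arcs open at the start are older than those opened inside.

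A cluster of total cost $c$ has at most $c$ steps, and its initial and final heights are at most $c$. So there are finitely many possible clusters of each cost.

Steps outside clusters are *plain*: all labels are zero, and $F$ occurs only at height $0$. Conversely, concatenate possibly empty plain paths and clusters alternately, with matching heights, from height $0$ to height $0$. The result encodes a permutation whose clusters are exactly the given ones.

Let $G_{h,h'}(x)$ count plain paths from height $h$ to height $h'$ by length, and let $\Phi_r(x)=\sum_ns_n(321,r)x^n$. We have shown that
$$\Phi_r(x)=\sum x^{\ell_1+\dots+\ell_s}\,G_{0,h_1}G_{h_1',h_2}\cdots G_{h_s',0}. \tag{3}$$
The sum is over the finitely many sequences of clusters of total cost $r$. The $i$th cluster has length $\ell_i\ge1$, initial height $h_i$ and final height $h_i'$. For $r=0$ the sum is $G_{0,0}$.

### Evaluation

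Replace the plain steps $U$, $L_0^+$, $L_0^-$, $D_{0,0}$, $F$ by $uu$, $ud$, $du$, $dd$, $ud$ respectively. This is a bijection onto the nonnegative paths from $2h$ to $2h'$ with steps $u=+1$ and $d=-1$.

Let $C=(1-\sqrt{1-4x})/(2x)$. A path with minimum height $j$ consists of $2h-j$ down steps and then $2h'-j$ up steps, with Dyck paths before, between and after them. Using $xC^2=C-1$, we get
$$G_{h,h'}=C\sum_{j=0}^{2\min(h,h')}(C-1)^{h+h'-j}.$$
This is an integer polynomial in $C$ of degree $h+h'+1$.

Each term of (3) is therefore $x^e$, for some $e\ge s$, times an integer polynomial in $C$ of degree
$$s+1+\sum_i(h_i+h_i')\le s+1+2r.$$
Hence $x^{2r+1}\Phi_r\in\mathbb Z[x,xC]$. Since $(xC)^2=xC-x$, this ring is $\mathbb Z[x]+\mathbb Z[x]\,xC$. Theorem B follows. ∎

**Example.** Formula (3) gives $\Phi_1=xG_{0,1}^2=x^3C^6$ and
$$\Phi_2=x^2G_{0,1}^2G_{1,1}+2x^2(G_{0,1}+G_{0,2})^2=3x^4C^8+x^6C^{11}.$$
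The latter begins $3x^4+24x^5+133x^6+635x^7$. These agree with the results of Noonan and Fulmek.

## 6. Proof of Theorem C

Let $\tau$ be as in Theorem C. Put $\lambda=k-1$ and $\alpha=(k^2-2k)/2$. By (1) and West's theorem we may assume $r\ge1$. Implied constants may depend on $k$ and $r$.

We first find the order of magnitude of $s_n(\tau,r)$, then prove a ratio limit, and finally use Theorem A to obtain convergence.

### 6.1 Removing the occurrences

The *defect* of a high entry is its number of partners. By Observation 1, a permutation avoids $\tau$ exactly when all defects vanish. In a permutation with $r$ occurrences, the defects sum to at most $r$.

As in West's bijection [We], fix the positions and values of the low entries of $\pi$. We can refill the other positions from left to right, choosing each time any unread value above the current $y_a$. No such value is needed for a later low entry, and the number of available values does not depend on the earlier choices. Each choice is specified by its defect.

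Consequently there is a unique $\tau$-avoiding permutation $\pi^\circ$ with the same low entries as $\pi$. Moreover, $\pi$ is determined by $\pi^\circ$ and the defect at each high position.

### 6.2 The order of magnitude

Call an entry of level 2 *thin* if at most $r$ entries lie below it and to its left. All such entries are left-to-right minima, which we call *minima* for short. Let $A(n,j)$ count the $\tau$-avoiding permutations of length $n$ with $j$ marked thin entries.

The next injection is in the spirit of [BB, Wa1].

**Lemma 5.** If $k\ge4$, then $A(n,j)\le s_{n+jr}(\tau,0)$.

*Proof.* It suffices to show that $A(n,j)\le A(n+r,j-1)$ for $j\ge1$. Let $b$ be the leftmost marked entry, and proceed as follows.

1. Remove the minima, leaving their positions and values vacant.
2. Add $r$ vacant positions at the far left, and $r$ vacant values immediately above $b$.
3. Fill all vacancies with a decreasing sequence.

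Let $e$ be an entry that was not removed. Originally, the number of minima below and to the left of $e$ is
$$\#\{\text{minima to the left of }e\}-\#\{\text{minima above }e\}\ \ge1.$$
For the new decreasing sequence, the corresponding number is larger by $r$ if $e>b$, and is unchanged otherwise.

So every retained entry has a new entry below it and to its left. It follows that the new entries are exactly the minima of the new permutation. The pattern of the non-minima is unchanged, and hence so are their levels.

Since $\tau$ begins with $1,2$, a permutation contains $\tau$ exactly when its non-minima contain the pattern of the last $k-1$ entries of $\tau$. The new permutation therefore avoids $\tau$.

Level-2 entries to the left of $b$ lie above $b$, so none of them is thin now. The entry $b$ and the other marked entries remain thin. Thus $b$ is recognizable as the leftmost thin entry, and we may erase its mark. Knowing $b$, we can reverse the construction. ∎

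**Proposition 6.** $s_n(\tau,r)=\Theta(\lambda^{2n}n^{-\alpha})$.

*Proof.* For the lower bound, replace the first entry of $\tau$ by a decreasing block of $r$ entries. The resulting permutation has exactly $r$ occurrences of $\tau$. Place any $\tau$-avoiding permutation below it and to its right. This creates no occurrence, because $\tau$ begins with its minimum. Now apply (1).

For $k=3$ the upper bound follows from Theorem B, since $123$ is the reverse of $321$. Assume $k\ge4$, so that $a\ge2$.

*Cloning.* Take a $\tau$-avoiding permutation, a level $j$ with $2\le j\le a$, and a place at which $y_j$ is finite. Insert there a new entry with value immediately below $y_j$. Call it a *clone* of level $j$.

The clone has level $j$. Every later entry compares with the tops as before, so all other levels are unchanged. No high entry gains a partner: the clone lies below $y_a$ at all earlier times, and it replaces $y_j$ by an adjacent value. So the permutation still avoids $\tau$. No minimum is added, so thin entries remain thin.

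*Locating the defects.* Let $\pi\in S_n(\tau,r)$, and let $t$ be one of the at most $r$ positions with positive defect. Let $b_a$ be the top $y_a$ at that position. Every increasing subsequence of length $a$ ending at $b_a$ extends to an occurrence of $\tau$, so there are at most $r$ such subsequences.

Choose one of them, $b_1,\dots,b_a$. The entry $b_j$ has level $j$, and so is also an entry of $\pi^\circ$. Let $b_{a+1}$ be the entry of $\pi^\circ$ at position $t$. Then, in $\pi^\circ$:

* The entry $b_2$ is thin, because any entry below it and to its left can replace $b_1$.
* For $2\le j\le a$, at most $r$ entries of level $j$ are positioned between $b_j$ and $b_{j+1}$. For $j=a$ there are none. For $j<a$, each is smaller than $b_j$, and so is the $j$th entry of an increasing subsequence of length $a$ ending at $b_a$.

*The encoding.* For each such $t$, mark $b_2$. For each $j=2,\dots,a$, insert a clone of level $j$ immediately before $b_{j+1}$. In total at most $q=r(a-1)$ clones are inserted into $\pi^\circ$. We obtain a $\tau$-avoiding permutation of length between $n$ and $n+q$, with at most $r$ marked thin entries.

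This marked permutation has only boundedly many preimages $\pi$. Indeed, for each $t$, the entry $b_2$ is one of the marks. Given $b_j$, the associated clone is among the next $r+q$ entries of level $j$. Given that clone, $b_{j+1}$ is among the next $q$ entries. So boundedly many choices identify all the clones and all the positions $t$. Deleting the clones recovers $\pi^\circ$, and each defect is at most $r$.

By Lemma 5 and (1),
$$s_n(\tau,r)=O\Big(\sum_{i=0}^q\sum_{j=0}^rA(n+i,j)\Big)=O(\lambda^{2n}n^{-\alpha}).\qquad∎$$

### 6.3 The ratio limit

**Lemma 7.** $s_{n+1}(\tau,r)/s_n(\tau,r)\to\lambda^2$.

*Proof.* A *twin pair* consists of two minima that are adjacent in both position and value. Let $L(\pi)$ be the number of minima of $\pi$, and let $D(\pi)$ be its number of twin pairs.

A minimum can only be the first entry of an occurrence of $\tau$. So replacing a minimum outside the core by a twin pair preserves the number of occurrences. The inverse operation contracts a twin pair outside the core. Since cores have bounded size,
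$$\sum_{\pi\in S_n(\tau,r)}\big(L(\pi)+O(1)\big)=\sum_{\pi\in S_{n+1}(\tau,r)}\big(D(\pi)+O(1)\big). \tag{4}$$

Label each low entry by its level and each high entry by $a+1=\lambda$. Let $w$ list the labels from left to right, and let $w'$ list them from top to bottom. Each level is decreasing, so $(w,w')$ determines the low entries. By §6.1, at most $(n+1)^r$ members of $S_n(\tau,r)$ give the same pair $(w,w')$.

Now take two independent, uniformly random infinite words over $\{1,\dots,\lambda\}$. Let $X_i$ be the indicator that the $i$th and $(i+1)$st letters $1$ are adjacent in both words. The $X_i$ are independent with mean $\lambda^{-2}$. Let $L$ be the number of letters $1$ among the first $n$ letters of the first word.

Fix $\varepsilon>0$. By Hoeffding's inequality there is $c>0$ such that, outside an event of probability $O(e^{-cn})$,
$$|L-n/\lambda|\le\varepsilon n\qquad\text{and}\qquad\Big|\sum_{i\le n/\lambda}X_i-n/\lambda^3\Big|\le\varepsilon n.$$
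If the length-$n$ prefixes of the two words encode $\pi$, then $L(\pi)=L$ and $D(\pi)=\sum_{i<L}X_i$. Hence all but $O(n^r\lambda^{2n}e^{-cn})$ members of $S_n(\tau,r)$ satisfy
$$|L(\pi)-n/\lambda|\le\varepsilon n\qquad\text{and}\qquad|D(\pi)-n/\lambda^3|\le2\varepsilon n+1.$$

By Proposition 6, the exceptions form a vanishing fraction of $S_n(\tau,r)$. Both statistics lie in $[0,n]$, so their averages over $S_n(\tau,r)$ are asymptotic to $n/\lambda$ and $n/\lambda^3$ respectively. Substituting in (4) proves the lemma. ∎

### 6.4 Convergence

We use a standard consequence of the André–Chudnovsky–Katz theorem on G-functions and singularity analysis; see [Ga, FR].

> Let $(a_n)$ be a P-recursive integer sequence whose generating function has radius of convergence $1/\rho\in(0,\infty)$. Then
> $$a_n=\rho^nn^\beta(\log n)^\gamma\big(f(n)+o(1)\big),\qquad f(n)=\sum_{j=1}^Jc_j\zeta_j^n,$$
> where $\beta\in\mathbb Q$, $\gamma\in\mathbb N$, $J\ge1$, the $c_j$ are nonzero, and the $\zeta_j$ are distinct complex numbers of modulus 1.

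By Theorem A and Proposition 6, this applies to $s_n(\tau,r)$ with $\rho=\lambda^2$. The function $f$ is bounded. It does not tend to zero, because the Cesàro mean of $|f|^2$ is $\sum_j|c_j|^2>0$. Proposition 6 therefore forces $\beta=-\alpha$ and $\gamma=0$. Thus
$$u_n:=s_n(\tau,r)\,\lambda^{-2n}n^{\alpha}=f(n)+o(1).$$

The sequence $u_n$ is bounded, and $u_{n+1}/u_n\to1$ by Lemma 7. Hence $f(n+1)-f(n)\to0$. Taking the Cesàro mean of the squared modulus gives
$$\sum_j|c_j|^2\,|\zeta_j-1|^2=0.$$
So $f$ is constant and $u_n$ converges. The limit is positive by Proposition 6. This proves Theorem C. ∎
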